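\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}

\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter{\abs}{|}{|}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\per}{{\mathrm{per}}}
\newcommand{\loc}{{\mathrm{loc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Band edge localization from qualitative unique continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B80; Secondary 35J10, 35B60, 82B44}
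\keywords{Anderson localization, band edges, unique continuation, initial scale estimate, Wegner estimate}

\begin{document}

\begin{abstract}
 Seelmann and T\"aufer showed that the continuum Anderson model with a periodic background is dynamically localized near band
 edges, whatever the shape of the Floquet eigenvalues there. We give a more elementary proof of their theorem under the same
 hypotheses. In place of a quantitative unique continuation principle for spectral subspaces, it uses the classical fact that a
 nontrivial solution of a Schr\"odinger equation cannot vanish on a ball. This fact is needed only on boxes of a fixed size, where
 compactness suffices. A single eigenvalue lifting lemma then gives both the initial scale estimate and the Wegner estimate for the
 multi-scale analysis.
\end{abstract}

\maketitle

\section{Introduction and results}
\label{sec:intro}

An electron in a crystal with random impurities is commonly described by the alloy-type operator
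\[
 H_\omega = -\Delta + V_\per + V_\omega,
 \qquad
 V_\omega = \sum_{j \in \ZZ^d} \omega_j u(\cdot - j),
\]
in $L^2(\RR^d)$, with a periodic potential $V_\per$ and independent, identically distributed couplings $\omega_j$. Its spectrum is
almost surely equal to a fixed set $\Sigma$, which may have gaps, and states with energy near an edge of $\Sigma$ are expected to be
localized; see~\cite{Stollmann-01} for background. The multi-scale analysis~\cite{GerminetK-01,Klein-08} reduces this to two
estimates for the restriction of $H_\omega$ to a box. One is a \emph{Wegner estimate}. The other is an \emph{initial scale
estimate}, which says that eigenvalues close to the edge are unlikely. At an internal band edge the second has been the obstacle.

Barbaroux, Combes, and Hislop~\cite{BarbarouxCH-97} and Kirsch, Stollmann, and Stolz~\cite{KirschSS-98} obtained it by assuming that
the law of $\omega_j$ has thin tails at the ends of its support, which rules out the uniform distribution. A second route goes
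through Lifshitz tails. Klopp~\cite{Klopp-99} established these at nondegenerate band edges, Veseli\'c~\cite{Veselic-02} deduced
localization there, and Klopp and Wolff~\cite{KloppW-02} treated degenerate edges in dimension two. According to a recent preprint
of Tao and Yang~\cite{TaoY-26}, band edges are nondegenerate for generic $V_\per$.

The theorem for every $V_\per$ and every $d \geq 2$ is due to Seelmann and T\"aufer~\cite{SeelmannT-20}. Its analytic core is the
scale-free unique continuation principle for spectral subspaces of Naki\'c, T\"aufer, Tautenhahn, and
Veseli\'c~\cite{NakicTTV-18,NakicTTV-20}. This is a substantial theorem, and~\cite{SeelmannT-20} relies on the explicit dependence
of its constant on the length scale. For the bottom of the spectrum, a related argument had appeared
in~\cite[Section~4.5]{RojasMolina-Thesis}.

The purpose of this note is to show that no quantitative form of unique continuation is needed. We use the multi-scale analysis as
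a black box, as does~\cite{SeelmannT-20}. All other results that we quote are textbook material.

Sections~\ref{subsec:model} and~\ref{subsec:result} contain the hypotheses, the theorem, and the idea of the proof. In
Section~\ref{sec:estimates} we state the two finite-volume estimates and derive the theorem from them. They are proved in
Section~\ref{sec:proof}.

\subsection{The model}
\label{subsec:model}

Let $d \geq 2$. We write $\Lambda_L(x) = x + (-L/2,L/2)^d$ and $\Lambda_L = \Lambda_L(0)$. The open ball of radius $\delta$ around
$x$ is $B_\delta(x)$, and $\chi_S$ is the indicator function of a set $S$. The hypotheses are those of~\cite{SeelmannT-20}:

\begin{enumerate}[({H}1)]
 \item
 The potential $V_\per$ is real, bounded, and $\ZZ^d$-periodic.
 \item
 The function $u$ has compact support and satisfies $u \geq c\chi_{B_\delta(0)}$ for some $c,\delta > 0$. It lies in
 $L^p(\RR^d)$, where $p = 2$ for $d \leq 3$ and $p > d/2$ for $d \geq 4$. The $\omega_j$ are independent, and their common law has
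 support $[0,1]$ and a bounded density $\varrho$.
 \item
 For some $-\infty \leq a < b < \infty$ we have $(a,b) \cap \Sigma = \emptyset$ and $b \in \Sigma$.
\end{enumerate}

\subsection{Main result}
\label{subsec:result}

\begin{theorem}[{\cite[Theorem~1.1]{SeelmannT-20}}]
 \label{thm:main}
 Under (H1)--(H3) there is $\eps_0 > 0$ with the following property. For each $\zeta \in (0,1)$ there is $C_\zeta < \infty$ such
 that, for all $x,y \in \ZZ^d$,
 \[
  \EE
  \Biggl[
  \sup_{\norm{f}_\infty \leq 1}
  \norm{\chi_{\Lambda_1(x)} \chi_{[b,b+\eps_0]}(H_\omega) f(H_\omega) \chi_{\Lambda_1(y)}}_{\mathrm{HS}}^2
  \Biggr]
  \leq
  C_\zeta \ee^{-\abs{x-y}^\zeta},
 \]
 where $f$ ranges over Borel functions and $\norm{\,\cdot\,}_{\mathrm{HS}}$ is the Hilbert--Schmidt norm.
\end{theorem}

We now explain where the simplification comes from. Following~\cite{SeelmannT-20}, cut $\Lambda_L$ into cells of side about $l$ and
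consider the event that every cell contains a site with $\omega_j \geq \eta$. On this event the spectrum is pushed away from $b$ by
an amount $\gamma(l)\eta$. The event fails with probability at most $L^d\,\PP[\omega_0 < \eta]^{(l-1)^d}$, and there are two ways to
make this small.

In~\cite{SeelmannT-20}, $\eta$ is fixed and $l$ grows like $(\ln L)^{2/3}$. One must then show that $\gamma(l)$ decays more slowly
than $\exp(-l^d)$, and this is the task of quantitative unique continuation.

We fix $l$ instead, and let $\eta$ tend to zero like $L^{-1/2}$. Since the density is bounded, the probability of failure is
$O(L^d\eta^{(l-1)^d})$, which tends to zero already for $l = 4$. In effect, the largest coupling in a cell has the thin tail that
\cite{BarbarouxCH-97,KirschSS-98} demand of each single coupling. All that we need to know about $\gamma(l)$ is that it is positive
and independent of $L$ and $\eta$. This follows by compactness.

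\section{An initial scale estimate and a Wegner estimate}
\label{sec:estimates}

We assume (H1)--(H3) from now on. After adding a constant to $V_\per$ and decreasing $\delta$, we may suppose that $V_\per \geq 0$
and $\delta \leq 1/2$. In particular, $b \geq 0$. Put
\[
 W = \sum_{j \in \ZZ^d} u(\cdot - j),
\]
so that $0 \leq V_\omega \leq W$. For $L \in \NN$ and a potential $V$ with $0 \leq V \leq 2W$ on $\Lambda_L$, let $H_L(V)$ be the
operator $-\Delta + V_\per + V$ in $L^2(\Lambda_L)$ with periodic boundary conditions, and let $H_{\omega,L} = H_L(V_\omega)$.

Since $p > d/2$, the potential $W$ is infinitesimally form bounded with respect to $-\Delta$. Hence $H_L(V)$ has form domain
$H^1_\per(\Lambda_L)$ and compact resolvent, and $H_L(V) \geq -\Delta$. Its eigenvalues, repeated according to multiplicity, are
denoted by $\lambda_1(V) \leq \lambda_2(V) \leq \dots$. By the minimax principle they are nondecreasing in $V$.

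\begin{theorem}[Initial scale estimate]
 \label{thm:ISE}
 For every integer $l \geq 2$ there is $C < \infty$ such that, for all integers $L \geq l$ and all $\eps > 0$,
 \[
  \PP\bigl[ \sigma(H_{\omega,L}) \cap (a,b+\eps) \neq \emptyset \bigr]
  \leq
  C L^d \eps^{(l-1)^d}.
 \]
\end{theorem}

With $\eps = L^{-\alpha}$ and $l$ so large that $\alpha(l-1)^d > d+q$, this recovers the ergodic initial scale estimate
of~\cite{SeelmannT-20}:

\begin{corollary}
 Let $\alpha,q > 0$. For all sufficiently large $L \in \NN$, the operator $H_{\omega,L}$ has no spectrum in $[b,b+L^{-\alpha})$ with
 probability at least $1 - L^{-q}$.
\end{corollary}

Wegner estimates for this model are well known; the one used in~\cite{SeelmannT-20} is quoted from Kirsch, Stollmann, and Stolz. We
include a proof because it follows in a few lines from the same lemma as Theorem~\ref{thm:ISE}.

\begin{theorem}[Wegner estimate]
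 \label{thm:Wegner}
 For every $E_1 > 0$ there is $C < \infty$ such that, for all integers $L \geq 2$, all $E \leq E_1$, and all $\eps > 0$,
 \[
  \PP\bigl[ \dist(E,\sigma(H_{\omega,L})) \leq \eps \bigr]
  \leq
  C \eps L^{2d}.
 \]
\end{theorem}

The passage from such estimates to localization is the following theorem of Germinet and Klein. Let $\Gamma_L$ be the indicator
function of $\overline{\Lambda}_{L-1} \setminus \Lambda_{L-3}$.

\begin{proposition}[{Bootstrap multi-scale analysis \cite[Theorems~3.4 and~3.8]{GerminetK-01}}]
 \label{prop:MSA}
 Suppose that the bound in Theorem~\ref{thm:Wegner} holds for all $L \in 2\NN$, all $\eps > 0$, and all $E$ in a neighbourhood of
 $b$. Suppose also that for some $\theta > 2d$ there are arbitrarily large $L \in 6\NN$ with
 \[
  \PP\Bigl[ b \notin \sigma(H_{\omega,L}) \text{ and }
  \norm{\Gamma_L (H_{\omega,L}-b)^{-1} \chi_{\Lambda_{L/3}}} \leq L^{-\theta} \Bigr]
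  >
  1 - 841^{-d}.
 \]
 Then the conclusion of Theorem~\ref{thm:main} holds.
\end{proposition}

The result in~\cite{GerminetK-01} is formulated for abstract ergodic operators; see also~\cite[Sections~4--6]{Klein-08}. Among its
structural assumptions, independence at a distance holds here because $u$ has compact support. The others (SLI, EDI, NE, and SGEE)
are verified in~\cite[Appendix~A]{GerminetK-04} for a class of Schr\"odinger operators that includes all those with nonnegative,
locally integrable potentials.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Theorem~\ref{thm:Wegner} supplies the first hypothesis of Proposition~\ref{prop:MSA}. For the second, take $l = 4$ and
 $\eps = L^{-1/2}$ in Theorem~\ref{thm:ISE}. If $L$ is so large that $\eps \leq b-a$, then
 \begin{equation}
  \label{eq:dist}
  \dist(b,\sigma(H_{\omega,L})) \geq \eps
 \end{equation}
 with probability at least $1 - CL^{d-3^d/2}$. This tends to $1$, because $3^d > 2d$.

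 It remains to apply the usual Combes--Thomas argument~\cite{CombesT-73}, which we recall. Assume~\eqref{eq:dist}, and let $h$ be
 the sesquilinear form of $H_{\omega,L} - b$. By the spectral theorem,
 \[
  \norm{(H_{\omega,L}+1)(H_{\omega,L}-b)^{-1}} \leq K := (b+2)/\eps.
 \]
 Since $H_{\omega,L} \geq -\Delta$, it follows that
 \begin{equation}
  \label{eq:infsup}
  \norm{g}_{H^1} \leq K \sup\bigl\{ \abs{h(v,g)} \colon v \in H^1_\per,\ \norm{v}_{H^1} \leq 1 \bigr\}
  \quad\text{for all } g \in H^1_\per.
 \end{equation}
 The function $\varphi = \dist(\,\cdot\,,\Lambda_{L/3})/(6K)$ is Lipschitz and takes equal values on opposite faces of $\Lambda_L$.
 Let $f \in L^2$ be supported in $\Lambda_{L/3}$, and set $g = \ee^\varphi (H_{\omega,L}-b)^{-1} f$. For $v \in H^1_\per$ we have
 \[
  \langle v,f \rangle
  =
  h(\ee^{\varphi}v,\ee^{-\varphi}g)
  =
  h(v,g) + \langle v\nabla\varphi,\nabla g \rangle - \langle \nabla v,g\nabla\varphi \rangle
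  - \langle v,\abs{\nabla\varphi}^2 g \rangle.
 \]
 Each of the last three terms is bounded by $\norm{v}_{H^1}\norm{g}_{H^1}/(6K)$. So~\eqref{eq:infsup} gives
 $\norm{g}_{H^1} \leq 2K\norm{f}$. For $L \geq 18$ we have $\varphi \geq L/(24K)$ on the support of $\Gamma_L$, and therefore
 \[
  \norm{\Gamma_L (H_{\omega,L}-b)^{-1} \chi_{\Lambda_{L/3}}} \leq 2K \ee^{-L/(24K)}.
 \]
 As $K = (b+2)L^{1/2}$, the right-hand side is smaller than $L^{-2d-1}$ for large $L$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:ISE} and~\ref{thm:Wegner}}
\label{sec:proof}

The only form of unique continuation that we use is the classical one, which goes back to Carleman and M\"uller.

\begin{proposition}[{Weak unique continuation \cite[Theorem~XIII.63]{ReedS-78}}]
 \label{prop:UCP}
 Let $Q \subset \RR^d$ be open and connected, let $A \in L^\infty(Q)$, and let $\psi \in H^2_\loc(Q)$ satisfy $\Delta\psi = A\psi$.
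 If $\psi$ vanishes on a ball, then $\psi = 0$.
\end{proposition}

Compactness turns this into an inequality. In the next lemma and its proof, norms are taken over $Q$.

\begin{lemma}
 \label{lem:local}
 For every bounded open rectangular box $Q$ and every $M > 0$ there is $\gamma_0 > 0$ with the following property. Let
 $A \in L^\infty(Q)$, $0 \leq V \in L^2(Q)$, and $\psi \in H^1(Q)$ satisfy $\Delta\psi = (A+V)\psi$ in the sense of distributions,
 and suppose that
 \[
  \norm{A}_\infty \leq M,
  \qquad
  \norm{V}_1 \leq M,
  \qquad
  \norm{\nabla\psi}_2^2 \leq M\norm{\psi}_2^2.
 \]
 Then, for every ball $B \subset Q$ of radius $\delta$,
 \begin{equation}
  \label{eq:local}
  \int_Q (V + \chi_B)\abs{\psi}^2 \geq \gamma_0 \int_Q \abs{\psi}^2.
 \end{equation}
\end{lemma}

\begin{proof}
 Otherwise there are $A_n$, $V_n$, $\psi_n$, and $B_n$ as in the statement, with $\norm{\psi_n}_2 = 1$, for which the left-hand side
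 of~\eqref{eq:local} tends to zero. The $\psi_n$ are bounded in $H^1(Q)$. By the theorems of Rellich and Banach--Alaoglu, we may
 pass to a subsequence along which $\psi_n \to \psi$ in $L^2(Q)$, $A_n \to A$ weak-$*$ in $L^\infty(Q)$, and the centres of $B_n$
 converge to a point $x$. Then $\norm{\psi}_2 = 1$, and $\psi$ vanishes on $B_{\delta/2}(x) \subset Q$. Moreover,
 \[
  \norm{V_n\psi_n}_1^2 \leq \norm{V_n}_1 \int_Q V_n\abs{\psi_n}^2 \to 0.
 \]
 Hence $\Delta\psi = A\psi$ in the sense of distributions, and in particular $\psi \in H^2_\loc(Q)$. This contradicts
 Proposition~\ref{prop:UCP}.
\end{proof}

Given integers $L \geq l \geq 2$, cut $(-L/2,L/2)$ into intervals with lengths in $\{l,\dots,2l-1\}$. The open boxes formed by
products of these intervals are called \emph{cells}. There are at most $L^d$ cells, and for fixed $l$ they have finitely many
shapes. Each cell contains at least $(l-1)^d$ points $j \in \ZZ^d$. Since its vertices lie in $\frac12\ZZ^d$ and
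$\delta \leq 1/2$, it also contains the balls $B_\delta(j)$ around these points.

\begin{lemma}[Eigenvalue lifting]
 \label{lem:lifting}
 For every integer $l \geq 2$ and every $E_0 > 0$ there is $\gamma \in (0,1]$ with the following property. Let $L \geq l$ and
 $\eta \in (0,1]$, and let $V,U$ be potentials on $\Lambda_L$ with
 \[
  0 \leq \eta V \leq U
  \quad\text{and}\quad
  V+U \leq 2W.
 \]
 Suppose that each cell contains a point $j \in \ZZ^d$ for which $U \geq \eta u(\cdot - j)$. Then
 \[
  \lambda_k(V+U) \geq \min\{ E_0,\ \lambda_k(V) + \gamma\eta \}
  \quad\text{for all } k \in \NN.
 \]
\end{lemma}

\begin{proof}
 Let $t \in [0,1]$, and let $\psi$ be a normalized eigenfunction of $H_L(V+tU)$ with eigenvalue $E \leq E_0$. We first show that
 \begin{equation}
  \label{eq:speed}
  \int_{\Lambda_L} U\abs{\psi}^2 \geq \gamma\eta.
 \end{equation}
 The potentials are nonnegative, so $E \geq 0$ and $\norm{\nabla\psi}_2^2 \leq E_0$. Call a cell $Q$ \emph{good} if
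 \[
  \int_Q \abs{\nabla\psi}^2 \leq 2E_0 \int_Q \abs{\psi}^2.
 \]
 The remaining cells carry at most half of $\int \abs{\psi}^2 = 1$, so the good ones carry at least half.

 On a good cell $Q$ we apply Lemma~\ref{lem:local} with $A = V_\per - E$, with $V+tU$ in place of $V$, and with $B = B_\delta(j)$,
 where $j \in Q$ is the point from the hypothesis. Since $\int_Q W = \abs{Q}\norm{u}_1$, we may take
 \[
  M = 2E_0 + \norm{V_\per}_\infty + 2(2l)^d\norm{u}_1.
 \]
 There are finitely many shapes of cells, so one constant $\gamma_0$, independent of $L$ and $\eta$, serves for all of them. From
 $V+tU \leq 2U/\eta$ and $\chi_B \leq U/(c\eta)$ we obtain
 \[
  \frac{2+1/c}{\eta} \int_Q U\abs{\psi}^2 \geq \gamma_0 \int_Q \abs{\psi}^2.
 \]
 Summing over the good cells proves~\eqref{eq:speed} with $\gamma = \min\{1,\gamma_0/(4+2/c)\}$.

 The operators $H_L(V+tU)$ form a self-adjoint analytic family of type~(B) with compact resolvent. Their eigenvalues can therefore
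 be listed, with multiplicity, as analytic functions $\mu_n(t)$, $t \in [0,1]$, with normalized eigenfunctions $\psi_n(t)$ and
 \[
  \mu_n'(t) = \int_{\Lambda_L} U\abs{\psi_n(t)}^2 \geq 0;
 \]
 see~\cite[Theorem~VII.3.9, Remark~VII.4.22, and \S VII.4.6]{Kato-76}. If $\mu_n(1) \leq E_0$, then $\mu_n \leq E_0$ on $[0,1]$,
 and~\eqref{eq:speed} yields $\mu_n(0) \leq \mu_n(1) - \gamma\eta$.

 Now suppose that $\lambda_k(V+U) \leq E_0$, and apply this to the $k$ branches that end in
 $\lambda_1(V+U),\dots,\lambda_k(V+U)$. We find that $H_L(V)$ has at least $k$ eigenvalues less than or equal to
 $\lambda_k(V+U) - \gamma\eta$, which is the claim.
\end{proof}

Both theorems follow by choosing $V$ and $U$ suitably.

\begin{proof}[Proof of Theorem~\ref{thm:ISE}]
 We begin, as in~\cite{SeelmannT-20}, by locating the gap among the eigenvalues. For $t \in [0,1]$ we have the standard inclusions
 \[
  \sigma(H_L(tW)) \subset \sigma(-\Delta + V_\per + tW) \subset \Sigma.
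 \]
 For the first, extend an eigenfunction periodically and cut it off on larger and larger cubes to obtain a Weyl sequence. The second
 holds because, almost surely, the $\omega_j$ are arbitrarily close to $t$ on arbitrarily large cubes;
 see~\cite[Lemma~1.4.1]{Stollmann-01}. By (H3), none of the continuous functions $t \mapsto \lambda_k(tW)$ enters $(a,b)$. If $m$ is
 the number of eigenvalues of $H_L(0)$ below $b$, and $\lambda_0 := -\infty$, we thus have
 \begin{equation}
  \label{eq:gap}
  \lambda_m(V_\omega) \leq \lambda_m(W) \leq a
  \quad\text{and}\quad
  \lambda_{m+1}(0) \geq b.
 \end{equation}

 Take $\gamma$ from Lemma~\ref{lem:lifting} with $E_0 = b+1$, and put $\eta = \eps/\gamma$. We claim that
 \begin{equation}
  \label{eq:prob}
  \PP\bigl[ \sigma(H_{\omega,L}) \cap (a,b+\eps) \neq \emptyset \bigr]
  \leq
  L^d \bigl( \norm{\varrho}_\infty \eta \bigr)^{(l-1)^d},
 \end{equation}
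 which proves the theorem. Since $\norm{\varrho}_\infty \geq 1$, we may assume $\eta \leq 1$. If every cell contains a site $j$ with
 $\omega_j \geq \eta$, then Lemma~\ref{lem:lifting} applies with $V = 0$ and $U = V_\omega$ and gives
 \[
  \lambda_{m+1}(V_\omega) \geq \min\{ b+1,\ b+\gamma\eta \} = b+\eps.
 \]
 Together with~\eqref{eq:gap}, this excludes spectrum in $(a,b+\eps)$. By independence, a given cell contains no such site with
 probability at most $(\norm{\varrho}_\infty\eta)^{(l-1)^d}$. Summing over the cells gives~\eqref{eq:prob}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Wegner}]
 We use Stollmann's monotonicity argument~\cite{Stollmann-00}. Take $\gamma$ from Lemma~\ref{lem:lifting} with $l = 2$ and
 $E_0 = E_1+1$, and put $\eta = 3\eps/\gamma$. We may assume $\eta \leq 1$, so that $\eps \leq 1/3$. Fix $k$. If
 $\abs{\lambda_k(V_\omega) - E} \leq \eps$, then the lemma with $V = V_\omega$ and $U = \eta W$ shows that
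 \[
  \lambda_k(V_\omega) \leq E+\eps < \lambda_k(V_\omega + \eta W).
 \]
 On $\Lambda_L$, one passes from $V_\omega$ to $V_\omega + \eta W$ by raising $O(L^d)$ couplings by $\eta$, one at a time and in a
 fixed order. At one of these steps $\lambda_k$ must cross the level $E+\eps$.

 Consider the step in which $\omega_j$ is raised, and condition on all other couplings. As $\lambda_k$ is nondecreasing in
 $\omega_j$, a crossing at this step confines $\omega_j$ to an interval of length $\eta$. It therefore has probability at most
 $\norm{\varrho}_\infty\eta$. Hence
 \[
  \PP\bigl[ \abs{\lambda_k(V_\omega) - E} \leq \eps \bigr] \leq C'\eps L^d,
 \]
 with $C'$ independent of $k$, $E$, $\eps$, and $L$. Finally, $H_{\omega,L} \geq -\Delta$, and the periodic Laplacian has $O(L^d)$
 eigenvalues below $E_0$. So only the first $O(L^d)$ indices $k$ contribute, and we sum over them.
\end{proof}

\begin{remark}
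 (1) Several devices in this section have earlier sources. The event in the proof of Theorem~\ref{thm:ISE} and the
 bounds~\eqref{eq:gap} are taken from~\cite{SeelmannT-20}. Combes, Hislop, and Klopp~\cite{CombesHK-03} combined qualitative unique
 continuation with compactness and Floquet theory to prove Wegner estimates. Their argument needs a periodic set of balls, which
 the sites with $\omega_j \geq \eta$ do not provide. The separation of good and bad cells is modelled on
 Kovrijkine~\cite{Kovrijkine-01}. Rojas-Molina and Veseli\'c~\cite{RojasMolinaV-13} derived eigenvalue lifting and Wegner estimates
 from a quantitative inequality for single eigenfunctions. What is added here is the choice of a fixed cell size and a vanishing
 threshold, for which the soft Lemma~\ref{lem:local} is enough.

 (2) Our constants come from compactness and are not explicit. We also use the bound
 $\PP[\omega_j < \eta] \leq \norm{\varrho}_\infty\eta$, which is part of the hypotheses of Theorem~\ref{thm:main}. Besides that
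 theorem, \cite{SeelmannT-20} contains a non-ergodic initial scale estimate which allows the couplings to have an atom at zero, as
 Bernoulli variables do. The present argument does not recover that separate result.
\end{remark}

\begin{thebibliography}{NTTV20}

\bibitem[BCH97]{BarbarouxCH-97}
J.~M. Barbaroux, J.~M. Combes, and P.~D. Hislop.
\newblock Localization near band edges for random {S}chr\"odinger operators.
\newblock {\em Helv. Phys. Acta}, 70(1-2):16--43, 1997.

\bibitem[CHK03]{CombesHK-03}
J.-M. Combes, P.~D. Hislop, and F.~Klopp.
\newblock H\"older continuity of the integrated density of states for some random operators at all energies.
\newblock {\em Int. Math. Res. Not.}, 2003(4):179--209, 2003.

\bibitem[CT73]{CombesT-73}
J.~M. Combes and L.~Thomas.
\newblock Asymptotic behaviour of eigenfunctions for multiparticle {S}chr\"odinger operators.
\newblock {\em Comm. Math. Phys.}, 34:251--270, 1973.

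\bibitem[GK01]{GerminetK-01}
F.~Germinet and A.~Klein.
\newblock Bootstrap multiscale analysis and localization in random media.
\newblock {\em Comm. Math. Phys.}, 222(2):415--448, 2001.

\bibitem[GK04]{GerminetK-04}
F.~Germinet and A.~Klein.
\newblock A characterization of the {A}nderson metal-insulator transport transition.
\newblock {\em Duke Math. J.}, 124(2):309--350, 2004.

\bibitem[Kat76]{Kato-76}
T.~Kato.
\newblock {\em Perturbation Theory for Linear Operators}.
\newblock Springer, Berlin, 2nd edition, 1976.

\bibitem[Kle08]{Klein-08}
A.~Klein.
\newblock Multiscale analysis and localization of random operators.
\newblock In {\em Random Schr\"odinger Operators}, volume~25 of {\em Panor. Synth\`eses}, pages 121--159. Soc. Math. France, Paris,
2008.

\bibitem[Klo99]{Klopp-99}
F.~Klopp.
\newblock Internal {L}ifshits tails for random perturbations of periodic {S}chr\"odinger operators.
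\newblock {\em Duke Math. J.}, 98(2):335--396, 1999.

\bibitem[Kov01]{Kovrijkine-01}
O.~Kovrijkine.
\newblock Some results related to the {L}ogvinenko--{S}ereda theorem.
\newblock {\em Proc. Amer. Math. Soc.}, 129(10):3037--3047, 2001.

\bibitem[KSS98]{KirschSS-98}
W.~Kirsch, P.~Stollmann, and G.~Stolz.
\newblock Localization for random perturbations of periodic {S}chr\"odinger operators.
\newblock {\em Random Oper. Stoch. Equ.}, 6:241--268, 1998.

\bibitem[KW02]{KloppW-02}
F.~Klopp and T.~Wolff.
\newblock Lifshitz tails for 2-dimensional random {S}chr\"odinger operators.
\newblock {\em J. Anal. Math.}, 88:63--147, 2002.

\bibitem[NTTV18]{NakicTTV-18}
I.~Naki\'c, M.~T\"aufer, M.~Tautenhahn, and I.~Veseli\'c.
\newblock Scale-free unique continuation principle for spectral projectors, eigenvalue-lifting and {W}egner estimates for random
{S}chr\"odinger operators.
\newblock {\em Anal. PDE}, 11(4):1049--1081, 2018.

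\bibitem[NTTV20]{NakicTTV-20}
I.~Naki\'c, M.~T\"aufer, M.~Tautenhahn, and I.~Veseli\'c.
\newblock Unique continuation and lifting of spectral band edges of {S}chr\"odinger operators on unbounded domains.
\newblock {\em J. Spectr. Theory}, 10:843--885, 2020.
\newblock With an appendix by A.~Seelmann.

\bibitem[RM12]{RojasMolina-Thesis}
C.~Rojas-Molina.
\newblock {\em Etude math\'ematique des propri\'et\'es de transport des op\'erateurs de Schr\"odinger al\'eatoires avec structure
quasi-cristalline}.
\newblock PhD thesis, Universit\'e de Cergy-Pontoise, 2012.

\bibitem[RMV13]{RojasMolinaV-13}
C.~Rojas-Molina and I.~Veseli\'c.
\newblock Scale-free unique continuation estimates and applications to random {S}chr\"odinger operators.
\newblock {\em Comm. Math. Phys.}, 320(1):245--274, 2013.

\bibitem[RS78]{ReedS-78}
M.~Reed and B.~Simon.
\newblock {\em Methods of Modern Mathematical Physics IV: Analysis of Operators}.
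\newblock Academic Press, New York, 1978.

\bibitem[ST20]{SeelmannT-20}
A.~Seelmann and M.~T\"aufer.
\newblock Band edge localization beyond regular {F}loquet eigenvalues.
\newblock {\em Ann. Henri Poincar\'e}, 21:2151--2166, 2020.
\newblock arXiv:1910.08508.

\bibitem[Sto00]{Stollmann-00}
P.~Stollmann.
\newblock Wegner estimates and localization for continuum {A}nderson models with some singular distributions.
\newblock {\em Arch. Math. (Basel)}, 75(4):307--311, 2000.

\bibitem[Sto01]{Stollmann-01}
P.~Stollmann.
\newblock {\em Caught by Disorder. Bound States in Random Media}.
\newblock Birkh\"auser, Boston, 2001.

\bibitem[TY26]{TaoY-26}
Z.~Tao and M.~Yang.
\newblock Band edges of periodic {S}chr\"odinger operators are generically isolated and nondegenerate.
\newblock arXiv:2608.30189, 2026.

\bibitem[Ves02]{Veselic-02}
I.~Veseli\'c.
\newblock Localization for random perturbations of periodic {S}chr\"odinger operators with regular {F}loquet eigenvalues.
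\newblock {\em Ann. Henri Poincar\'e}, 3(2):389--409, 2002.

\end{thebibliography}
\end{document}
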